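\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lem]{\bf Remark}

\newcommand{\ms}{\medskip}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathcal H}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sm}{\setminus}
\newcommand{\wh}{\widehat}

\begin{document}

\title{A short proof of the monotonicity formula for sliding minimal sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
Let $E$ be a sliding minimal set of dimension $d$, whose boundary $L$ is an affine
space of smaller dimension. G. David showed that the density ratio of $E$, in balls
with any fixed center, becomes nondecreasing once that of the shade of $L$ is added
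to it. We obtain this by comparing two radii directly. A map that moves $L$ may be
used as a deformation if one pays for the surface swept by $L$, and we apply this to
a radial map whose Jacobian along cones is constant on an annulus. Neither the coarea
formula nor a differential inequality for the measure of $E$ is needed. A Riemann sum
then gives David's general theorem, for almost minimal sets and Lipschitz boundaries,
with two of its assumptions removed.

\ms\noindent{\bf R\'esum\'e en Fran\c cais.}
Cette note contient une d\'emonstration courte de la formule de monotonie de G. David
pour les ensembles minimaux glissants. Une application qui d\'eplace le bord peut
servir de d\'eformation, \`a condition de payer la surface balay\'ee par celui-ci; une
application radiale bien choisie permet alors de comparer directement deux rayons. Le
cas des ensembles presque minimaux et des bords lipschitziens s'en d\'eduit par une
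somme de Riemann.

\ms\noindent{\bf Key words/Mots cl\'es.}
Sliding minimal sets, almost minimal sets, monotonicity of density, shade, Plateau problem.

\tableofcontents

\section{Introduction}\label{S1}

The purpose of this note is to give a short proof of the monotonicity formula that
G. David established in \cite{Mono} for sliding minimal and almost minimal sets, in
balls whose center may lie anywhere. We describe the results first for a flat
boundary. General boundaries enter in Section \ref{S2}, and the corresponding
statement is Theorem \ref{t5.1}.

Fix integers $0<d<n$, an open set $U\subset\R^n$ that contains the origin, and an
affine space $L$ of dimension at most $d-1$. We write $B_r$ for the open ball $B(0,r)$.
The set $E$ will always be closed in $U$, with finite $\H^d$-measure on compact subsets
of $U$.

An \underbar{acceptable deformation} of $E$ is a continuous map
$(x,t)\mapsto\varphi_t(x)$ from $E\times[0,1]$ to $U$ with the following properties:
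$\varphi_0$ is the identity, $\varphi_1$ is Lipschitz, the set
\begin{equation}\label{1.1}
\wh W=\bigcup_{0\le t\le 1}\big(W_t\cup\varphi_t(W_t)\big),
\quad\text{where } W_t=\{x\in E\,;\,\varphi_t(x)\ne x\},
\end{equation}
is relatively compact in $U$, and
\begin{equation}\label{1.2}
\varphi_t(E\cap L)\subset L \ \text{ for } 0\le t\le 1.
\end{equation}
A \underbar{gauge} is a nondecreasing function $h:(0,+\infty)\to[0,+\infty]$ that
tends to $0$ at $0$.

\begin{defi}[\cite{Mono,Sliding}]\label{t1.1}
The set $E$ is \underbar{sliding almost minimal} in $U$, with boundary $L$ and gauge $h$, if
\begin{equation}\label{1.3}
\H^d(E\cap\wh W)\le\H^d(\varphi_1(E)\cap\wh W)+h(r)r^d
\end{equation}
for all acceptable deformations for which $\wh W$ lies in some ball of radius $r$.
It is \underbar{sliding minimal} if this holds with $h=0$.
\end{defi}

For a sliding minimal set, the ratio $r^{-d}\H^d(E\cap B_r)$ may decrease once $B_r$
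reaches $L$. This happens for a half $d$-plane bounded by $L$ that contains $0$ in its
relative interior. David's remedy is to count also the \underbar{shade}
\begin{equation}\label{1.4}
S=\{tz\,;\,z\in L \text{ and } t\ge 1\},
\end{equation}
which in this example is the other half of the plane, and to consider
\begin{equation}\label{1.5}
F(r)=r^{-d}\big[\H^d(E\cap B_r)+\H^d(S\cap B_r)\big].
\end{equation}

\begin{thm}[Theorem 1.2 in \cite{Mono}]\label{t1.2}
If $E$ is sliding minimal in $U$ with boundary $L$, and $B_R\subset U$, then $F$ is
nondecreasing on $(0,R)$.
\end{thm}

For almost minimal sets one assumes the Dini condition
\begin{equation}\label{1.6}
A(r):=\int_0^r h(t)\,\frac{dt}{t}<+\infty \ \text{ for $r$ small.}
\end{equation}
Let $E^\ast$ be the set of points $x\in E$ such that $\H^d(E\cap B(x,r))>0$ for all $r>0$.

\begin{thm}[Theorem 1.5 in \cite{Mono}]\label{t1.3}
There are $a,\tau>0$, depending only on $n$ and $d$, such that if $E$ is sliding almost
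minimal in $U$, with boundary $L$ and a gauge that satisfies \eqref{1.6}, and if
\begin{equation}\label{1.7}
0\in E^\ast,\quad B_R\subset U,\quad h(R)\le\tau,
\end{equation}
then $F(r)e^{aA(r)}$ is nondecreasing on $(0,R)$.
\end{thm}

Here is the idea for Theorem \ref{t1.2}. Take $r<s$, and a map $f$ that pushes the
points of $B_s$ along the rays towards $0$. It violates \eqref{1.2}. But we can pinch
a thin tube around $L$ onto $L$, almost for free, and stretch the part of $E$ that was
in the tube along the segments $[z,f(z)]$, $z\in L$. However many sheets of $E$ come
to $L$, they all land in the union of these segments, which $\H^d$ counts only once.
Now this union is exactly what the shade gains when we apply $f$ to it. So
\begin{equation}\label{1.8}
\H^d(E\cap B_s)+\H^d(S\cap B_s)\le\H^d(f(E\cap B_s))+\H^d(f(S\cap B_s)).
\end{equation}
We choose $f$ so that it nearly crushes $B_r$, and multiplies measures by at most
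$s^d/(s^d-r^d)$ on $B_s\sm B_r$. Then \eqref{1.8} reduces to $F(r)\le F(s)$.

\ms
To our knowledge, the only earlier proof is the one in Sections 3--7 of \cite{Mono}.
There $E$ is retracted, near the whole cone over $L$, onto that cone, and deformed in
two thin annuli. The measure of the competitor is split into seven terms. An average
over the radius, three limits, the coarea formula and the differentiation of measures
lead to a differential inequality, which is then integrated. The shade is recognized
at the end, through a differential equation. We keep from \cite{Mono} the idea of
adding a piece of the cone over $L$ to the competitor, but need none of these steps.

Two general facts about almost minimal sets are imported, both of which are also
imported in \cite{Mono}: rectifiability, and a lower bound for the measure of balls.
Only the first is used for Theorem \ref{t1.2}.

Our other ingredients have antecedents too. For minimal submanifolds, the use of the
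exterior cone over the boundary to restore monotonicity is due to Gromov \cite{Gromov}
and to Ekholm, White and Wienholtz \cite{EWW}. In \cite{EWW} a varifold is called
strongly stationary when its area, plus that of the ribbon swept by the boundary,
cannot be decreased to first order. Proposition \ref{t3.1} derives a finite form of
this condition from sliding minimality. The finite form matters, because almost
minimality gives no control on the first variation. Retractions onto the boundary,
cut off with uniform Lipschitz bounds, are a standard tool; see \cite{Sliding}, or
Lemma B.1 in \cite{Labourie}. Radial competitors, with $|f(x)|$ piecewise affine in
$|x|$, appear in Section 5 of \cite{Holder}. We take $|f(x)|^d$ piecewise affine in
$|x|^d$ instead, which is a finite counterpart of the classical test field $|x|^{-d}x$
(see for instance Section 2 of \cite{Brendle}).

\ms
Section \ref{S2} contains the general setting and the two imported facts. The
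competitor is built in Section \ref{S3}, and Theorem \ref{t1.2} is proved in
Section \ref{S4}. In Section \ref{S5} we prove Theorem \ref{t1.3} and its version for
general boundaries. The case of equality and the applications to regularity, in
Sections 8--12 of \cite{Mono}, are not revisited.

\section{General boundaries, and what we use of almost minimality}\label{S2}

The general setting of \cite{Mono} allows finitely many boundary pieces
$L_j\subset U$, and \eqref{1.2} is then required for each of them. We denote their
union by $L$. The \underbar{Lipschitz assumption} is that there is a bilipschitz map
$\psi$ from $U$ onto $B_1$ such that each $\psi(L_j)$ is the trace on $B_1$ of a finite
union of closed dyadic cubes of dimensions less than $d$. Its constants are the
bilipschitz constant of $\psi$ (after a dilation of $U$) and the size of the cubes.

From now on, either $L$ is affine as in the introduction, or the Lipschitz assumption
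holds. In both cases $\H^d(L)=0$, and we have the following standard fact.

\begin{lem}\label{t2.1}
There are an open set $V\supset L$ and a Lipschitz map $\pi:\R^n\to\R^n$ such that
$\pi(V)\subset L$ and $\pi(z)=z$ for $z\in L$.
\end{lem}

\begin{proof}
If $L$ is affine, take the orthogonal projection. Otherwise $\psi(L)=P\cap B_1$, where
$P$ is a finite union of faces of one dyadic grid. In the barycentric subdivision of
this grid, a simplex whose vertices lie in $P$ is contained in $P$. Let $b_v$ be the
piecewise affine function equal to $1$ at the vertex $v$ and to $0$ at the other
vertices, and set
\[
b=\sum_{v\in P}b_v,\qquad p(y)=b(y)^{-1}\sum_{v\in P}b_v(y)\,v .
\]
Then $p$ is a Lipschitz retraction of the open set $\{b>1/2\}$ onto $P$. Take
$\pi=\psi^{-1}\circ p\circ\psi$ on the open set $V$ where this is defined, and extend it
to a Lipschitz map on $\R^n$.
\end{proof}

Three types of almost minimality are allowed in \cite{Mono}. They are called $A$, $A'$
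and $A_+$, and are obtained by replacing \eqref{1.3} with, respectively,
\begin{align}
\H^d(W_1)&\le\H^d(\varphi_1(W_1))+h(r)r^d,\label{2.1}\\
\H^d(E\sm\varphi_1(E))&\le\H^d(\varphi_1(E)\sm E)+h(r)r^d,\label{2.2}\\
\H^d(W_1)&\le(1+h(r))\,\H^d(\varphi_1(W_1)).\label{2.3}
\end{align}
Since $E$ and $\varphi_1(E)$ agree outside of $\wh W$, \eqref{2.2} is the same as \eqref{1.3}.

For the rest of the paper, $E$ is almost minimal of one of these types, $B_R\subset U$,
and $h$ is finite on $(0,R)$. For $0<r<R$, set
\begin{equation}\label{2.4}
\mu(r)=\H^d(E\cap B_r),\qquad
e(r)=\begin{cases}h(r)\,r^d&\text{for the types $A$ and $A'$,}\\
h(r)\,\mu(r)&\text{for the type $A_+$.}\end{cases}
\end{equation}
The function $e$ is nondecreasing, and $e(r+)$ will denote its limit from the right.
In all three cases, every acceptable deformation with $\wh W\subset B_r$ satisfies
\begin{equation}\label{2.5}
\H^d(W_1)\le\H^d(\varphi_1(W_1))+e(r).
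\end{equation}
For the type $A'$, note that $E\sm\varphi_1(E)=W_1\sm\varphi_1(W_1)$ and
$\varphi_1(E)\sm E\subset\varphi_1(W_1)\sm W_1$, and add $\H^d(W_1\cap\varphi_1(W_1))$ to
both sides of \eqref{2.2}. For the type $A_+$, we may assume that
$\H^d(\varphi_1(W_1))\le\H^d(W_1)$. As $\H^d(W_1)\le\mu(r)$, \eqref{2.3} then gives \eqref{2.5}.

\ms
Here are the two facts that we take from \cite{Sliding}. They are proved there for
quasiminimal sets, a much larger class in which density is not monotone.

First, an almost minimal set in a ball, with no boundary condition, is rectifiable:
up to an $\H^d$-null set, it is covered by countably many Lipschitz images of $\R^d$.
See Theorem 5.16 in \cite{Sliding}; for minimal sets this is due to Almgren
\cite[II.3(9)]{Almgren}. We apply this in the balls of $U\sm L$, recall that
$\H^d(L)=0$, and get that
\begin{equation}\label{2.6}
E \text{ is rectifiable.}
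\end{equation}

Second, under the Lipschitz assumption there are $\tau>0$ and $C_0\ge1$, depending only
on $n$, $d$ and the constants of that assumption, such that
\begin{equation}\label{2.7}
\H^d(E\cap B(x,r))\ge C_0^{-1}r^d
\ \text{ if $x\in E^\ast$, $B(x,2r)\subset U$ and $h(2r)\le\tau$.}
\end{equation}
See Propositions 3.3 and 4.74 in \cite{Sliding}. We use \eqref{2.7} only at the very
end, to turn an additive error into the factor $e^{aA(r)}$.

\section{A competitor that moves the boundary and pays for it}\label{S3}

\begin{pro}\label{t3.1}
Let $0<s<R$, and let $f:\R^n\to\R^n$ be a Lipschitz map such that $f(x)=x$ for
$|x|\ge s$ and $|f(x)|<|x|$ for $0<|x|<s$. Set
\begin{equation}\label{3.1}
\Sigma=\bigcup_{z\in L\cap B_s}[z,f(z)].
\end{equation}
Then
\begin{equation}\label{3.2}
\H^d(E\cap B_s)\le\H^d(f(E\cap B_s))+\H^d(\Sigma)+e(s+).
\end{equation}
\end{pro}

\begin{proof}
Let $D(x)$ be the distance from $x$ to the compact set $K=L\cap\overline B_s$ (with
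$D=+\infty$ if $K$ is empty). Take $\delta>0$ so small that $N=\{D<2\delta\}$ is relatively
compact in $U\cap V$. Below, $C$ denotes constants that may depend on $f$ and $\pi$, but not
on $\delta$. Since $\H^d(K)=0$ and $E$ has locally finite measure,
\begin{equation}\label{3.3}
\eta(\delta):=\H^d(E\cap N) \ \text{ tends to $0$ with $\delta$.}
\end{equation}
Since $\pi$ is Lipschitz and fixes $K$,
\begin{equation}\label{3.4}
|\pi(x)-x|\le C\delta \ \text{ for } x\in N.
\end{equation}
Set $\alpha=\min\{1,(2-D/\delta)_+\}$ and $\beta=(1-D/\delta)_+$, so that
$0\le\beta\le\alpha\le1$, and define a Lipschitz map on $\R^n$ by
\begin{equation}\label{3.5}
\varphi=(1-\alpha)\,f+(\alpha-\beta)\,f\circ\pi+\beta\,\pi .
\end{equation}

We check that the maps $\varphi_t(x)=(1-t)x+t\varphi(x)$ form an acceptable deformation.
If $x\in K$, then $\alpha(x)=\beta(x)=1$ and $\varphi(x)=\pi(x)=x$. If $x\in L\sm K$, then
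$f(x)=\pi(x)=x$, and again $\varphi(x)=x$. Thus each $\varphi_t$ fixes $L$ pointwise, and
all the sliding conditions hold. Next, $\varphi(x)=x$ for $|x|\ge s+2\delta$, and
$|\varphi(x)|\le|x|+C\delta$ everywhere, by \eqref{3.4} and because $|f(y)|\le|y|$ for all
$y$. Hence $\wh W\subset B_{s+C\delta}$, and for $\delta$ small \eqref{2.5} applies with
the radius $s+C\delta<R$.

We estimate its two sides by looking at three regions.

On $\{D\ge2\delta\}$ we have $\varphi=f$. So $W_1\sm N=(E\cap B_s)\sm(N\cup\{0\})$. In
particular $\H^d(W_1)\ge\mu(s)-\eta(\delta)$, and $\varphi(W_1\sm N)\subset f(E\cap B_s)$.

On $\{D\le\delta\}$ we have $\alpha=1$, so $\varphi(x)\in[z,f(z)]$ with $z=\pi(x)\in L$. This
segment lies in $\Sigma$ if $z\in B_s$, and is reduced to $z$ otherwise. The whole region
is therefore mapped into $\Sigma\cup L$, whose measure is $\H^d(\Sigma)$.

On $\{\delta<D<2\delta\}$ we have $\varphi=f+\alpha\,(f\circ\pi-f)$. Here $\alpha$ is
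$\delta^{-1}$-Lipschitz, while $f\circ\pi-f$ is $C$-Lipschitz and, by \eqref{3.4}, bounded
by $C\delta$. So $\varphi$ is $C$-Lipschitz on this region, and the part of $E$ that lies
there has an image of measure at most $C\eta(\delta)$.

Altogether, \eqref{2.5} yields
\[
\mu(s)-\eta(\delta)\le\H^d(f(E\cap B_s))+\H^d(\Sigma)+C\eta(\delta)+e(s+C\delta).
\]
We let $\delta$ tend to $0$ and get \eqref{3.2}.
\end{proof}

\section{We push along the rays and compare two radii}\label{S4}

Fix $0<r<s<R$ and $0<\varepsilon<1$, and set $c=(1-r^d/s^d)^{-1}$. Define $f$ by $f(0)=0$ and
\begin{equation}\label{4.1}
f(x)=\lambda(|x|)\,x,\ \text{ where }\
\lambda(\rho)=\Big(\min\Big\{1,\,\max\big\{\varepsilon,\,c\,(1-r^d/\rho^d)\big\}\Big\}\Big)^{1/d}.
\end{equation}
The function $c(1-r^d/\rho^d)$ is increasing, and equals $0$ at $r$ and $1$ at $s$. So there
is a radius $r_\varepsilon\in(r,s)$ such that $\lambda$ is equal to $\varepsilon^{1/d}$ on
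$(0,r_\varepsilon]$, is smooth and increasing on $[r_\varepsilon,s]$, and is equal to $1$
afterwards. Thus $f$ satisfies the assumptions of Proposition \ref{t3.1}. The only role of
$\varepsilon$ is to make it Lipschitz.

\begin{lem}\label{t4.1}
If $X\subset B_s$ is a rectifiable Borel set with $\H^d(X)<+\infty$, then
\begin{equation}\label{4.2}
\H^d(f(X))\le\varepsilon\,\H^d(X)+c\,\H^d(X\sm B_r).
\end{equation}
\end{lem}

\begin{proof}
On $\overline B_{r_\varepsilon}$, $f$ is a dilation that multiplies $\H^d$ by $\varepsilon$.
If $r_\varepsilon<\rho=|x|<s$, then $Df(x)$ multiplies the vectors orthogonal to $x$ by
$\lambda$, and $x$ itself by $\lambda+\rho\lambda'\ge\lambda$. Every $d$-dimensional vector
subspace has an orthonormal basis with $d-1$ vectors orthogonal to $x$. The Jacobian of $f$
along such a subspace is therefore at most
\begin{equation}\label{4.3}
\lambda^{d-1}(\lambda+\rho\lambda')=\lambda^d+\frac{\rho}{d}\,(\lambda^d)'
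=c\Big(1-\frac{r^d}{\rho^d}\Big)+c\,\frac{r^d}{\rho^d}=c .
\end{equation}
We conclude with the area formula \cite[3.2.20]{Federer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.2}]
Let $L$ be affine. We keep the error $e$, for later use. With $f$ as in \eqref{4.1} and
$\Sigma$ as in \eqref{3.1}, we claim that
\begin{equation}\label{4.4}
\H^d(\Sigma)+\H^d(S\cap B_s)=\H^d(f(S\cap B_s)).
\end{equation}
If $0\in L$, the three sets lie in $L$ and have measure zero. Otherwise, a ray from the
origin meets $L$ at most once. If it misses $L\cap B_s$, it misses the three sets. If it
meets $L\cap B_s$ at $z$, and we parameterize it by the distance to $0$, their traces on it
are respectively
\[
\big[\,|f(z)|,|z|\,\big],\qquad \big[\,|z|,s\big),\qquad \big[\,|f(z)|,s\big).
\]
So the third set is the union of the first two, which only meet on $L$. This proves \eqref{4.4}.

Set $G(t)=t^dF(t)$. We add $\H^d(S\cap B_s)$ to both sides of \eqref{3.2} and use \eqref{4.4}.
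Then we apply Lemma \ref{t4.1} to $E\cap B_s$, which is rectifiable by \eqref{2.6}, and to
$S\cap B_s$, which lies in a $d$-plane. This gives
\begin{align*}
G(s)&\le\H^d(f(E\cap B_s))+\H^d(f(S\cap B_s))+e(s+)\\
&\le\varepsilon\,G(s)+c\,\big(G(s)-G(r)\big)+e(s+).
\end{align*}
Let $\varepsilon$ tend to $0$, and multiply by $c^{-1}r^{-d}=r^{-d}-s^{-d}$. The terms
$r^{-d}G(s)$ cancel, and what remains is
\begin{equation}\label{4.5}
F(r)\le F(s)+(r^{-d}-s^{-d})\,e(s+)\ \text{ for } 0<r<s<R.
\end{equation}
When $E$ is sliding minimal, $e=0$ and this is the theorem.
\end{proof}

\section{We add up the errors and get almost monotonicity}\label{S5}

A general boundary may meet a ray several times, and David replaces the shade by an
integral. For $0<r<R$, set
\begin{equation}\label{5.1}
L^\sharp(r)=\{tz\,;\,z\in L\cap\overline B_r \text{ and } 0\le t\le1\},
\qquad m(r)=\H^d(L^\sharp(r)),
\end{equation}
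and
\begin{equation}\label{5.2}
F^\sharp(r)=\theta(r)+d\int_0^r\frac{m(t)\,dt}{t^{d+1}},
\ \text{ where } \theta(r)=r^{-d}\mu(r).
\end{equation}
This is the functional (7.9) of \cite{Mono}. It is allowed to take the value $+\infty$.

\begin{thm}\label{t5.1}
Suppose that the $L_j$ satisfy the Lipschitz assumption in $U$. There are $a,\tau>0$,
depending only on $n$, $d$ and the constants of that assumption, such that if $E$ is sliding
almost minimal of type $A$, $A'$ or $A_+$, and if \eqref{1.6} and \eqref{1.7} hold, then
$F^\sharp(r)e^{aA(r)}$ is nondecreasing on $(0,R)$.
\end{thm}

This contains Theorem 7.1 of \cite{Mono}, which has two more hypotheses, numbered (3.4) and
(7.3) there. They ask that the cone over $L\cap\overline B_r$ have locally finite measure, and
that for almost every $r$ in the interval considered its trace on $\partial B_r$ be a Lipschitz
neighborhood retract. We can do without them because we never retract onto that cone.

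The inequalities of Section \ref{S4} will be summed with the help of the next lemma.

\begin{lem}\label{t5.2}
Let $u:(0,R)\to\R$ be left continuous and $w:(0,R)\to[0,+\infty]$ be nondecreasing. If
$u(r)\le u(s)+(r^{-d}-s^{-d})\,w(s)$ whenever $0<r<s<R$, then
\begin{equation}\label{5.3}
u(r)\le u(s)+d\int_r^s\frac{w(t)\,dt}{t^{d+1}}\ \text{ for } 0<r<s<R.
\end{equation}
\end{lem}

\begin{proof}
If $w(s)<+\infty$, sum the assumption over a subdivision $r=t_0<\dots<t_k=s$ to get that
$u(r)-u(s)\le\sum_i(t_{i-1}^{-d}-t_i^{-d})\,w(t_i)$. In the variable $t^{-d}$ this is a Riemann
sum for a bounded monotone function, and \eqref{5.3} follows when the mesh tends to $0$.
If $w(s)=+\infty$, we may assume that the integral is finite. Then $w$ is finite on $(0,s)$, so
\eqref{5.3} holds with any $s'\in(r,s)$ in place of $s$, and we let $s'$ tend to $s$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t1.3} and \ref{t5.1}]
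Write $\Phi=F$ for the first theorem and $\Phi=F^\sharp$ for the second. We first show that
\begin{equation}\label{5.4}
\Phi(r)\le\Phi(s)+d\int_r^s\frac{e(t)\,dt}{t^{d+1}}\ \text{ for } 0<r<s<R.
\end{equation}
Note that $F$ and $\theta$ are left continuous, because our balls are open, and that
$e(t+)=e(t)$ outside of a countable set. For $\Phi=F$, \eqref{5.4} thus follows from \eqref{4.5}
and Lemma \ref{t5.2}.

For $\Phi=F^\sharp$, take the map $f$ of \eqref{4.1} again. Since $\Sigma\subset L^\sharp(s)$,
Proposition \ref{t3.1} and Lemma \ref{t4.1} give, when $\varepsilon$ tends to $0$,
\[
\mu(s)\le c\,\big(\mu(s)-\mu(r)\big)+m(s)+e(s+).
\]
We multiply by $c^{-1}r^{-d}$ as before and find that
\begin{equation}\label{5.5}
\theta(r)\le\theta(s)+(r^{-d}-s^{-d})\,\big(m(s)+e(s+)\big).
\end{equation}
Now apply Lemma \ref{t5.2}, and add $d\int_0^r m(t)\,t^{-d-1}dt$ to both sides. This is \eqref{5.4}.

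\ms
Next we use \eqref{1.7} to check that
\begin{equation}\label{5.6}
\mu(t)\ge C_0^{-1}(t/8)^d\ \text{ for } 0<t<R.
\end{equation}
For Theorem \ref{t5.1}, just apply \eqref{2.7} to the ball $B_{t/8}$. For Theorem \ref{t1.3} we do
the same, but in a smaller domain, so that $C_0$ and $\tau$ depend only on $n$ and $d$. If $L$
misses $B_{t/4}$, use the domain $B_{t/4}$, where there is no boundary. Otherwise pick
$z\in L\cap B_{t/4}$ and use $B(z,t/2)$. This ball contains $B_{t/4}$ and lies in $U$, and some
similarity maps it to $B_1$ and maps $L$ to a coordinate subspace.

Set $a=8^d\,d\,C_0$. By \eqref{2.4} and \eqref{5.6}, and whatever the type of $E$,
\[
d\,e(t)\le a\,h(t)\mu(t)\le a\,h(t)\,t^d\,\Phi(t).
\]
So \eqref{5.4} implies that
\begin{equation}\label{5.7}
\Phi(r)\le\Phi(s)+a\int_r^s\Phi(t)\,h(t)\,\frac{dt}{t}\ \text{ for } 0<r<s<R.
\end{equation}
If $\Phi(s)<+\infty$, then $\Phi$ is bounded on $[r,s]$, because $t^d\Phi(t)$ is nondecreasing.
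Gr\"onwall's inequality, applied backwards from $s$, then yields
$\Phi(r)\le\Phi(s)\,e^{a(A(s)-A(r))}$. This also holds when $\Phi(s)=+\infty$, and both theorems follow.
\end{proof}

\begin{rem}\label{t5.3}
The conditions $0\in E^\ast$ and $h(R)\le\tau$ served only for \eqref{5.6}. Without them, and as
long as $h$ is finite on $(0,R)$ and satisfies \eqref{1.6}, \eqref{5.4} shows that $\Phi(r)+d\,A(r)$
is nondecreasing for the types $A$ and $A'$. For the type $A_+$ it gives \eqref{5.7} with $a=d$, and
we recover Remark 7.2 of \cite{Mono}. For $\Phi=F^\sharp$, these two statements do not even require
the Lipschitz assumption. Their proof works for any $\H^d$-null set $L$, closed in $U$, that
satisfies the conclusion of Lemma \ref{t2.1}.
\end{rem}

\end{document}
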